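\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\G}{\Gamma}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\vv}{{\mathfrak v}}
\newcommand{\e}{\varepsilon}
\newcommand{\mP}{{\mathcal P}}
\newcommand{\mF}{{\mathcal F}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\re}{\operatorname{Re}}

\title{Exceptional times for singular measures on nilmanifolds and skew products}
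\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $T$ be a minimal rotation on a nilmanifold and let $\mu$ project to Haar measure on the maximal torus factor. Polo showed that the times $n$ at which $T^n_\star\mu$ is far from Haar measure have density zero, and asked whether there are always only finitely many. We show that this holds for all $\mu$ exactly when the step is at most two. We then bound the number of exceptional times in an interval of length $N$, uniformly in $\mu$. It is $N^{o(1)}$ for almost every rotation on a metabelian nilmanifold, in particular in step three, and for all affine skew products in Polo's class. On an arbitrary nilmanifold it is $O(N^{1-c})$ for Diophantine rotations. Without a condition on the rotation, $o(N)$ cannot be improved, and the bound $N^{o(1)}$ cannot be replaced by $O(\log N)$. The main tool is an estimate for maximal Weyl sums over arbitrary sets of polynomial size, proved by an entropy argument and the determinant method.
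\end{abstract}

\section{Introduction}

A {\it nilmanifold} is a quotient $X=G/\G$ of a connected, simply connected nilpotent Lie group by a lattice. Put $G_1=G$ and $G_{i+1}=[G,G_i]$, with Lie algebras $\g_i$. The {\it step} $s$ is the largest index with $G_s\ne\{1\}$. We call $X$ {\it metabelian} if $G_2$ is abelian, as it always is when $s\le3$. Write $m$ for Haar probability measure on $X$ and $X_1=G/G_2\G$ for the {\it maximal torus factor}.

Fix $u=\exp U\in G$ and let $T(g\G)=ug\G$. Let $\alpha$ be the image of $U$ in $\g/\g_2$, in coordinates for which $\G$ maps onto the integer lattice. The rotation $T$ is minimal exactly when $1$ and the coordinates of $\alpha$ are linearly independent over $\QQ$, and it is then uniquely ergodic \cite{parry}.

Let $P_1$ be the set of probability measures on $X$ that project to Haar measure on $X_1$. Such a measure may be carried by a single point in each fiber. Following Polo \cite{polo}, we call $T$ {\it twisting} if $T^n_\star\mu\to m$ for every $\mu\in P_1$. For $f\in C(X)$ and $\e>0$, define the set of {\it exceptional times} and its counting function by
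\[
E(\mu,f,\e)=\Big\{n\in\ZZ:\Big|\int f\circ T^n\,d\mu-\int f\,dm\Big|>\e\Big\},
\]
\[
R_{f,\e}(N)=\sup_{\mu\in P_1}\#\big(E(\mu,f,\e)\cap[1,N]\big).
\]
Since $P_1$ is invariant under $T_\star$, any $N$ consecutive integers could be used in place of $[1,N]$.

The uniform averages in Polo's main theorem \cite[Theorem 1.2]{polo} say that $R_{f,\e}(N)=o(N)$ for every minimal rotation. He also proved twisting in step two, and asked whether every minimal rotation is twisting \cite[Question 3.5]{polo}. We begin with the answer.

\begin{theorem}\label{twistThm}
A minimal rotation is twisting if and only if $s\le2$. If $s\ge3$, there are $f,\e,n_0$ such that every sequence of integers with $|n_1|\ge n_0$ and $|n_{k+1}|\ge10|n_k|$ is contained in $E(\mu,f,\e)$ for some $\mu\in P_1$. In particular $R_{f,\e}(N)\gg\log N$ for large $N$.
\end{theorem}

So the question becomes how many exceptional times there can be. Call $u$ {\it nondegenerate} if $\chi\circ\ad_U^\ell\neq0$ whenever $1\le\ell<s$ and $\chi$ is a nonzero rational linear form on $\g_{\ell+1}/\g_{\ell+2}$. On a metabelian nilmanifold this holds as soon as $\alpha$ is not a zero of any nonzero rational homogeneous polynomial of degree less than $s$ (Lemma \ref{genericLem}). It therefore holds for almost every $u$. Our main theorem lowers the exponent in Polo's bound from one to zero.

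\begin{theorem}\label{mainThm}
Let $T$ be a minimal rotation by a nondegenerate element on a metabelian nilmanifold. Then, for all $f\in C(X)$ and $\e>0$,
\[
R_{f,\e}(N)\le N^{o(1)}.
\]
For each $\mu\in P_1$ there is a set $J\subset\ZZ$ with $\#(J\cap[-N,N])\le N^{o(1)}$ such that $T^n_\star\mu\to m$ as $|n|\to\infty$ outside $J$.
\end{theorem}

Thus $T^n_\star\mu$ equidistributes along almost all of any set of integers whose counting function grows at least like a power of $N$. Examples are the primes, the values of a nonconstant polynomial, and the integers with a missing digit. On a general nilmanifold we obtain a power saving. Here $\alpha$ is {\it Diophantine} if $\|\kappa\cdot\alpha\|\gg|\kappa|^{-C}$ for some $C$ and all nonzero integer vectors $\kappa$, where $\|\cdot\|$ is the distance to $\ZZ$.

\begin{theorem}\label{dioThm}
Let $X$ be any nilmanifold and let $\alpha$ be Diophantine. There is $c>0$ such that $R_{f,\e}(N)\ll_{f,\e}N^{1-c}$ for all $f\in C(X)$ and $\e>0$.
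\end{theorem}

Neither of the last two theorems holds for all minimal rotations.

\begin{theorem}\label{norateThm}
There are a $3$-step nilmanifold $X$ and $f\in C(X)$ with the following property. For every positive function $\omega(N)\to0$ there are a minimal rotation and $\mu\in P_1$ such that $\#(E(\mu,f,\frac12)\cap[1,N])\ge\omega(N)N$ for infinitely many $N$.
\end{theorem}

For affine skew products, where $P_1$ consists of the measures projecting to Lebesgue measure on the first coordinate, no extra condition is needed. These systems also show that lacunary sequences are not the largest exceptional sets.

\begin{theorem}\label{skewThm}
Let $T(x)=Sx+b$ on $\TT^d$. Suppose $b_1$ is irrational and $S$ is a lower triangular integer matrix with $S_{i,i}=1$ and $S_{i+1,i}\ne0$. Then the conclusions of Theorem \ref{mainThm} hold. For $T(x_1,x_2,x_3)=(x_1+\alpha,x_2+x_1,x_3+x_2)$ and $f=e^{2\pi ix_3}$ we have $R_{f,1/2}(N)\ge(\log N)^{5/4}$ for all large $N$.
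\end{theorem}

Both $N^{o(1)}$ bounds come from an estimate for exponential sums, Theorem \ref{weylThm}. Write $e(t)=e^{2\pi it}$. The polynomial case of that estimate reads as follows.

\begin{theorem}\label{polyThm}
Fix $\ell\ge1$ and $\delta>0$. Uniformly over sets of integers $A\subset[1,N]$ with $|A|\ge N^\delta$ and coefficients $|c_n|\le1$,
\[
\int_0^1\sup_{\deg P<\ell}\Big|\sum_{n\in A}c_n\,e\big(xn^\ell+P(n)\big)\Big|\,dx=o(|A|)\qquad(N\to\infty).
\]
\end{theorem}

Maximal Weyl sums of this shape are studied in \cite{chenshparlinski,bcs}, with bounds expressed in terms of $N$. For $\ell=2$, Bourgain's $L^6$ inequality \cite{bourgain}, whose sharp form is in \cite{daiguo,dfggl}, gives Theorem \ref{polyThm} for $\delta>1/3$. On the dynamical side, Leibman \cite{leibman} extended the density zero statement to general integrals of nilsequences. Bj\"orklund and Fish \cite{bf} and Kra, Shah and Sun \cite{kss} treated dilations of measures on nilmanifolds, and \cite{kss} separates convergence from convergence in density for dilations.

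Our proof has two parts. Section \ref{spectra} shows that a large maximal sum forces an almost linear structure on a large part of $A$. It uses minimizers of an entropy functional, an idea of Gowers, Green, Manners and Tao \cite{ggmt}. That such minimizers have slowly growing sums is due to Raghavan \cite{raghavan}; we need a version that survives conditioning on rare events. Pigeonholing among nested spectra comes from work on approximate duality \cite{blr}. Section \ref{weyl} shows that a power of $n$ cannot have this structure on a large set, by a determinant argument in the manner of Bombieri and Pila \cite{bp} and Coppersmith \cite{coppersmith}. Theorem \ref{dioThm} is a direct application of the equidistribution theorem of Green and Tao \cite{gt}.

We do not prove the bound $N^{o(1)}$ beyond the metabelian case, nor do we find the exact order of $R_{f,\e}$. See Questions \ref{generalQ} and \ref{orderQ}.

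\section{Twisting and weak twisting}\label{twisting}

\begin{proof}[Proof of Theorem \ref{twistThm}]
If $s=1$ then $P_1=\{m\}$, and the case $s=2$ is \cite[Theorem 1.3]{polo}. Let $s\ge3$, and let $\chi$ be a linear form on $\g_s$ defining a nontrivial character of the torus $G_s/(\G\cap G_s)$. Choose $f\in C(X)$, not identically zero, with $f(\exp(Z)p)=e(\chi(Z))f(p)$ for $Z\in\g_s$. Then $\int f\,dm=0$.

The set $\{a\in\g:\chi([a,\g_{s-1}])=0\}$ is a proper rational subspace containing $\g_2$. By minimality it does not contain $U$. So there is $W\in\g_{s-1}$ with $\chi([U,W])=1$. Since $\Ad(u^n)W=W+n[U,W]$,
\begin{equation}\label{shear}
f\big(T^n(\exp(tW)p)\big)=e(nt)\,f\big(\exp(tW)T^np\big).
\end{equation}
Put $I=\int|f|\,dm$. Choose $n_0$ so that $|f(\exp(tW)p)-f(p)|\le0.4I$ for all $p$ and all $|t|\le1/n_0$.

Given the sequence $n_k$, choose successively Borel functions $t_k$ on $X$ with $|t_k|\le1/(2|n_k|)$ and
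\[
e\big(n_k(t_1(p)+\dots+t_k(p))\big)f(T^{n_k}p)=|f(T^{n_k}p)|.
\]
Let $t=\sum_kt_k$. Then $|t|\le1/n_0$ and $|n_k\sum_{j>k}t_j|\le1/18$. Let $\mu$ be the image of $m$ under $p\mapsto\exp(t(p)W)p$. Since $W\in\g_{s-1}\subset\g_2$, we have $\mu\in P_1$. By \eqref{shear},
\[
\re\int f\circ T^{n_k}\,d\mu\ge\big(\cos(\pi/9)-0.4\big)I>I/2 .\qedhere
\]
\end{proof}

This $\mu$ even projects to Haar measure on $G/G_{s-1}\G$. Hence \cite[Theorem 3.1]{polo}, which gives convergence when $\mu$ projects to Haar measure on $G/G_s\G$, is sharp.

The theorem also calls for a correction. Besides the uniform averages, \cite[Theorem 1.2]{polo} asserts convergence outside a single set $J$ of {\it uniform} density zero. This rests on the second half of \cite[Lemma 2.7]{polo}, and it is false in step three and higher.

\begin{corollary}
If $s\ge3$ and $T$ is minimal, there is $\mu\in P_1$ such that every set $J$ outside which $T^n_\star\mu\to m$ contains arbitrarily long intervals.
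\end{corollary}
\begin{proof}
Take $\mu\in P_1$ and $n_k\to\infty$ with $T^{n_k}_\star\mu\to\nu\ne m$. For each $j$ we have $T^{n_k+j}_\star\mu\to T^j_\star\nu\neq m$, so $n_k+j\in J$ for all large $k$.
\end{proof}

The uniform averages, which express what Polo calls weak twisting, are unaffected. A single exceptional set can still be obtained if it is counted from the origin.

\begin{lemma}\label{diagLem}
Suppose $R_{f,\e}(N)\le N^{o(1)}$ for all $f$ and $\e$. Then for each $\mu\in P_1$ there is a set $J$ as in Theorem \ref{mainThm}.
\end{lemma}
\begin{proof}
Let $(f_i)$ be dense in $C(X)$ and put $E_k=\bigcup_{i\le k}E(\mu,f_i,1/k)$. These sets increase. Choose $N_1<N_2<\cdots$ with $\#(E_k\cap[-N,N])\le N^{1/k}$ for $N\ge N_k$, and let $J=\bigcup_k\{n\in E_k:|n|\ge N_k\}$. If $N_k\le N<N_{k+1}$ then $J\cap[-N,N]\subset E_k$. If $n\notin J$ and $|n|\ge N_k$ then $n\notin E_k$.
\end{proof}

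\section{Linear structure in large spectra}\label{spectra}

Write points of $\ZZ^{1+r}$ as $a=(q(a),\xi(a))$, with $q(a)\in\ZZ$ and $\xi(a)\in\ZZ^r$. We will show that if the maximal sum over a set $A$ is large, then on a large subset $q$ can be built from $\xi$ in $o(\log N)$ steps. Each step takes a linear combination and rounds it by a small amount.

\begin{proposition}\label{linProp}
Let $r\ge1$ and $\e,\delta\in(0,1)$, and let $N$ be large in terms of these. Suppose $A\subset\ZZ^{1+r}\cap[-N,N]^{1+r}$ is nonempty, $|c_a|\le1$, and
\begin{equation}\label{hyp}
\int_0^1\sup_{y\in\RR^r}\Big|\sum_{a\in A}c_a\,e\big(a\cdot(x,y)\big)\Big|\,dx\ge\e|A|.
\end{equation}
Then there are $A'\subset A$ with $|A'|\ge N^{-\delta}|A|$, an integer $d\le\delta\log N$, and functions $\phi_0,\dots,\phi_{d+1}:A'\to\ZZ$ with $\phi_0=q$ and $\phi_{d+1}=0$, such that the following holds. For $0\le j\le d$, the function $\phi_j$ is within $\delta$, uniformly on $A'$, of a real linear combination of $1,\xi_1,\dots,\xi_r,\phi_{j+1}$.
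\end{proposition}

The proof takes two lemmas. All random variables in them take finitely many values, $H$ denotes Shannon entropy, summands are independent, and a prime on a random variable denotes an independent copy. We use the standard inequalities $H(V)\le H(V+W)$ and
\begin{equation}\label{submod}
H(V+W_1+W_2)-H(V+W_1)\le H(V+W_2)-H(V).
\end{equation}

\begin{lemma}\label{minLem}
Let $\Sigma$ be a finite subset of an abelian group and let $0<\theta\le1$. For independent $V,W$ put
\[
\tau(V,W)=H(V+W)-\theta H(V)-\theta H(W).
\]
Let $(Y,Z)$ minimize $\tau$ among $\Sigma$-valued pairs, with minimum $\tau_0$. Let $\mathbf Y$ and $\mathbf Z$ be independent vectors consisting of $k$ independent copies of $Y$ and of $Z$. Let $\mathbf V$ be $\mathbf Y$ conditioned on an event, depending only on $\mathbf Y$, of probability $e^{-c}$. Then for any fixed signed sum $\pi(v_1,\dots,v_k)=\sum_l\pm v_l$,
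\[
\tau(\pi\mathbf V,\pi\mathbf Z)\le\tau_0+c.
\]
\end{lemma}
\begin{proof}
The map $\mathbf v\mapsto(\pi\mathbf v,v_1,\dots,v_{k-1})$ is a bijective homomorphism. Put $\mathcal V_l=(\pi\mathbf V,V_1,\dots,V_{l-1})$ and define $\mathcal Z_l$ likewise. The chain rule gives $H(\mathbf V)=H(\pi\mathbf V)+\sum_{l<k}H(V_l\mid\mathcal V_l)$, the same identity for $\mathbf Z$, and
\[
H(\mathbf V+\mathbf Z)\ge H(\pi\mathbf V+\pi\mathbf Z)+\sum_{l<k}H(V_l+Z_l\mid\mathcal V_l,\mathcal Z_l).
\]
Given $(\mathcal V_l,\mathcal Z_l)$, the variables $V_l$ and $Z_l$ are independent and $\Sigma$-valued. So minimality gives
\begin{equation}\label{tensor}
\tau(\mathbf V,\mathbf Z)\ge\tau(\pi\mathbf V,\pi\mathbf Z)+(k-1)\tau_0.
\end{equation}

Let $p_Y$ and $p$ be the laws of $Y$ and $Y+Z$. Varying $p_Y$ within its support shows that $-\EE\log p(y+Z)+\theta\log p_Y(y)$ is constant on that support. Averaging over $y$, the constant is $\tau_0+\theta H(Z)$. Also $-\sum_l\EE\log p_Y(V_l)=H(\mathbf V)+c$. By Gibbs' inequality,
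\[
H(\mathbf V+\mathbf Z)\le-\sum_l\EE\log p(V_l+Z_l)=k\tau_0+\theta H(\mathbf Z)+\theta\big(H(\mathbf V)+c\big).
\]
Thus $\tau(\mathbf V,\mathbf Z)\le k\tau_0+c$, and we compare with \eqref{tensor}.
\end{proof}

The next lemma turns the small correlation in \eqref{hyp} into a correlation close to one.

\begin{lemma}\label{ampLem}
Let $\gamma,\eta\in(0,1)$. Assume the hypotheses of Proposition \ref{linProp}, with $N$ large in terms of $r,\e,\gamma,\eta$. There are a random variable $Y$ in $\ZZ^{1+r}\cap[-N^2,N^2]^{1+r}$ and a closed set $\Delta\subset\TT$ of measure at least $N^{-C\gamma}$, where $C=C(r)$, such that:
\begin{enumerate}
\item for each $x\in\Delta$ there is $y$ with $\EE\,|1-e((Y-Y')\cdot(x,y))|^2\le\eta$;
\item for each nonempty subset $B$ of the support of $Y$ there is $b\in\ZZ^{1+r}$ with $|A\cap(b-B)|\ge N^{-C\gamma}e^{-H(Y)}|B|\,|A|$.
\end{enumerate}
\end{lemma}
\begin{proof}
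Put $L=\log N$. Implied constants depend only on $r$. For a random variable $V$, write $V^{(k)}=\sum_{l\le k}(V_l-V_l')$ for the signed sum of $2k$ independent copies.

\smallskip
{\it Step 1: the spectra.} The set of $\beta\in\TT^{1+r}$ with $|\sum_ac_ae(a\cdot\beta)|\ge\e|A|/2$ is closed, and its projection to the first coordinate has measure at least $\e/2$. Choose a Borel graph in this set over that projection, and let $\nu$ be the probability measure on the graph with uniform first coordinate. Put $\hat\nu(a)=\int e(a\cdot\beta)\,d\nu(\beta)$. For $t\ge\log(8/\e^2)$, define
\[
\Sigma_t=\{a\in\ZZ^{1+r}:|a|_\infty\le tN,\ |\hat\nu(a)|\ge e^{-t}\}.
\]
By Parseval's identity $\sum_q|\hat\nu(q,\xi)|^2\le2/\e$ for every $\xi$. Hence
\begin{equation}\label{fibers}
\text{each fiber of $\xi$ contains at most $e^{3t}$ points of $\Sigma_t$.}
\end{equation}
Let $V$ be any $\Sigma_t$-valued random variable and let $a,a'$ be uniform on $A$. We claim that
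\begin{equation}\label{sums}
\PP\big(V^{(k)}\in\Sigma_{3kt}\big)\ge e^{-3kt},\qquad
\PP\big(V-V'+a-a'\in\Sigma_{3t}\big)\ge e^{-3t}.
\end{equation}
Indeed, let $F(\beta)=\EE\,\omega(V)e(V\cdot\beta)$, where $\omega=|\hat\nu|/\hat\nu$. Then $\int F\,d\nu\ge e^{-t}$. Expanding the powers of $|F|$ gives
\begin{align*}
\EE\,|\hat\nu(V^{(k)})|&\ge\int|F|^{2k}\,d\nu\ge e^{-2kt}\ge2e^{-3kt},\\
\EE\,|\hat\nu(V-V'+a-a')|&\ge\int|F(\beta)|^2\,|\EE\,c_ae(a\cdot\beta)|^2\,d\nu\ge\tfrac14\e^2e^{-2t}\ge2e^{-3t}.
\end{align*}
Since $|\hat\nu|\le1$, this proves \eqref{sums}.

\smallskip
{\it Step 2: choice of $Y$.} Let $i_0\ge 2$ be large in terms of $r,\e,\eta$. The numbers $\log|\Sigma_{3^i}|$ are nonnegative and nondecreasing, and they are $O(L)$ as long as $3^i\le N$. Since $\sum1/i$ diverges, there is $i\ge i_0$, bounded independently of $N$, such that $t=3^i$ satisfies
\begin{equation}\label{plateau}
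|\Sigma_{3t}|\le e^{\gamma^2L/i}|\Sigma_t|.
\end{equation}
Put $\Sigma=\Sigma_t$. By \eqref{sums} with $k=1$, \eqref{plateau} and Cauchy--Schwarz, the equation $a_1-a_2=a_3-a_4$ has at least $|\Sigma|^3/K$ solutions in $\Sigma$, where $K=e^{2\gamma^2L/i}$. By the Balog--Szemer\'edi--Gowers theorem \cite[\S2.5]{taovu}, there is $\Sigma^*\subset\Sigma$ with $|\Sigma^*|\ge K^{-O(1)}|\Sigma|$ and $|\Sigma^*+\Sigma^*|\le K^{O(1)}|\Sigma^*|$.

Take $Y,Z,\tau_0$ from Lemma \ref{minLem}, with $\theta=\frac12+\lambda$ and $\lambda=\gamma/i$. Comparing with two uniform variables on $\Sigma^*$ gives
\[
-\lambda\big(H(Y)+H(Z)\big)\le\tau_0\le O(\gamma^2L/i)-2\lambda\log|\Sigma|.
\]
Hence $\tau_0\le O(\gamma L/i)$ and $H(Y)\ge\log|\Sigma|-O(\gamma L)$.

To prove (2), apply the second inequality of \eqref{sums} with $V$ uniform on $B$, and fix suitable values of $V'$ and $a'$. Then $V+a$ lies in a translate of $\Sigma_{3t}$ with probability at least $e^{-3t}$. So some $b$ has $|A\cap(b-B)|\ge e^{-3t}|A||B|/|\Sigma_{3t}|$. Since $|\Sigma_{3t}|\le e^{H(Y)+O(\gamma L)}$, this is (2).

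\smallskip
{\it Step 3: an almost invariant variable with small fibers.} Let $k\le N$, and let $V$ be $Y^{(k)}$ conditioned on an event of probability at least $e^{-c}$. Both $V$ and $Z^{(k)}$ have entropy $O(L)$. Lemma \ref{minLem} therefore gives
\[
H(V+Z^{(k)})-\tfrac12H(V)-\tfrac12H(Z^{(k)})\le c+O(\gamma L/i).
\]
The entropy of the sum is at least that of either summand. So, for some $D=O(\gamma L/i)$,
\begin{equation}\label{close}
H(V+Z^{(k)})\le\min\{H(V),H(Z^{(k)})\}+2c+D.
\end{equation}
Put $S_k=Y^{(k)}+Z^{(k)}$. By \eqref{close} with $c=0$, and \eqref{submod},
\[
H(S_{2k})\le H(Y^{(2k)})+D\le H(Y^{(2k)}+Z^{(k)})+D\le H(Z^{(k)})+3D\le H(S_k)+3D.
\]
Now let $k_0=\lceil\gamma L/t\rceil$, $k=8^ik_0$ and $S=S_k$. Iterating $3i$ times gives $H(S)\le H(Z^{(k_0)})+O(\gamma L)$.

Write $h(W)=H(W\mid\xi(W))$. For independent $V,W$, the chain rule gives $H(V+W)\ge H(\xi(V))+h(W)$. Let $V$ be $Y^{(k_0)}$ conditioned to lie in $\Sigma_{3k_0t}$. By \eqref{sums} we may take $c=3k_0t=O(\gamma L)$, and by \eqref{fibers} we have $h(V)=O(\gamma L)$. So \eqref{close} yields
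\[
h(Z^{(k_0)})\le H(V+Z^{(k_0)})-H(V)+h(V)=O(\gamma L).
\]
Since $H(\xi(S))\ge H(\xi(Z^{(k_0)}))$, it follows that
\begin{equation}\label{smallfibers}
h(S)=O(\gamma L).
\end{equation}
On the other hand, $S$ is obtained from $Z^{(k)}-\sum_{l\le k}Y_l'$ by adding $k$ copies of $Y$. This raises the entropy by at most $H(S)-H(Z^{(k)})\le D$. By \eqref{submod} the successive increments do not increase. Hence, if $i_0$ is large enough,
\begin{equation}\label{invariant}
H(S+Y)-H(S)\le D/k=O(2^{-i})\le\eta/4.
\end{equation}

\smallskip
{\it Step 4: the set $\Delta$.} Let $\psi\in\ell^2(\ZZ^{1+r})$ be the square root of the law of $S$. The left side of \eqref{invariant} is the average over $Y=y$ of the Kullback--Leibler divergence of $S+y$ from $S+Y$. This divergence dominates the squared $\ell^2$ distance between the square roots of the two laws. So the random vector $\psi(\cdot-Y)$ has variance at most $\eta/4$. By Plancherel's theorem,
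\[
\int_{\TT^{1+r}}\EE\,|1-e((Y-Y')\cdot\beta)|^2\,|\hat\psi(\beta)|^2\,d\beta\le\eta/2.
\]
Let $\Delta$ be the projection to the first coordinate of the closed set on which the expectation is at most $\eta$. Then (1) holds, and $\int_{\Delta\times\TT^r}|\hat\psi|^2\ge\frac12$.

Split $\psi=\psi_1+\psi_2$, where $\psi_2$ is the restriction of $\psi$ to the points $a$ with $-\log\PP(S=a\mid\xi(S)=\xi(a))>4h(S)+1$. Markov's inequality gives $\|\psi_2\|_2\le\frac12$. Each fiber of $\xi$ meets the support of $\psi_1$ in at most $e^{4h(S)+1}$ points. By Parseval's identity in $y$ and Cauchy--Schwarz,
\[
\Big(\frac1{\sqrt2}-\frac12\Big)^2\le\int_{\Delta\times\TT^r}|\hat\psi_1|^2\le|\Delta|\,e^{4h(S)+1}.
\]
With \eqref{smallfibers}, this gives $|\Delta|\ge N^{-O(\gamma)}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{linProp}]
Let $L=\log N$. Fix a power of two $K$ with $\log K\ge20/\delta$, and put $d=\lceil3L/\log K\rceil\le\delta L/4$. Apply Lemma \ref{ampLem} with $\gamma$ and $\eta$ small in terms of $r,K,\delta$, and regard $\Delta$ as a subset of $[0,1)$.

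Call $l\ge0$ {\it missing} if $\Delta-\Delta$ does not meet $(2^{-l-1},2^{-l}]$. Let $M_l$ be the supremum of $|\Delta\cap I|$ over intervals $I$ of length $2^{-l}$. Then $M_l\le2M_{l+1}$ always, and $M_l\le M_{l+1}$ if $l$ is missing. Since $M_0=|\Delta|$ and $M_l\le2^{-l}$, at most $\log_2(1/|\Delta|)=O(\gamma L)$ values of $l$ are missing.

Call $j\in\{1,\dots,d\}$ {\it good} if $j\log_2K$ is not missing. For such $j$, subtract two of the points provided by Lemma \ref{ampLem}(1), and then fix a suitable value of $Y'$. This gives $\beta_j=(x_j,y_j)\in\RR^{1+r}$ and $t_j\in\RR$ with
\[
K^{-j}/2<x_j\le K^{-j},\qquad\EE\,\|Y\cdot\beta_j-t_j\|^2\le\eta.
\]
For the other $j\in\{0,\dots,d\}$, put $\beta_j=(x_j,y_j)=(K^{-j},0)$ and $t_j=0$. Write
\[
a\cdot\beta_j-t_j=\phi_j(a)+\sigma_j(a),\qquad\phi_j(a)\in\ZZ,\quad|\sigma_j(a)|\le\tfrac12 .
\]
In particular $\phi_0=q$. Let $\zeta_j(a)$ be a nearest integer to $4K\sigma_j(a)/\delta$. It takes at most $6K/\delta$ values. If $j$ is good and $\eta$ is small, then $\zeta_j(Y)=0$ with such high probability that $H(\zeta_j(Y))\le1$. So $\zeta=(\zeta_0,\dots,\zeta_d)$ satisfies
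\[
H(\zeta(Y))\le d+O\big(\gamma L\log(6K/\delta)\big)\le\delta L/2.
\]
Hence $\zeta$ is constant on some subset $B$ of the support of $Y$ with $\log|B|\ge H(Y)-\delta L/2$.

On $B$, each $\sigma_j$ is within $\delta/(8K)$ of a constant. For $j<d$, the function
\[
\phi_j-\frac{x_j}{x_{j+1}}\phi_{j+1}+\sigma_j-\frac{x_j}{x_{j+1}}\sigma_{j+1}
\]
is affine in $\xi$, and $x_j/x_{j+1}\le2K$. Likewise $\phi_d+\sigma_d-x_dq$ is affine in $\xi$, and $|x_dq|\le1/N$ on $B$. So the $\phi_j$ have the required property on $B$.

By Lemma \ref{ampLem}(2), some set $A'=A\cap(b-B)$ has at least $N^{-\delta}|A|$ elements. On $A'$ we use the functions $a\mapsto\phi_j(b-a)$. The first of these is $q(b)-q$, which may be replaced by $q$.
\end{proof}

\section{Weyl sums over sparse sets}\label{weyl}

The Mal'cev coordinates of an orbit on a nilmanifold are not polynomials in $n$, so we work in a slightly larger class.

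\begin{definition}
A {\it bracket system} consists of functions $z_1,\dots,z_p:\NN\to\ZZ$, bounded functions $v_1,\dots,v_p:\NN\to\RR$, and positive integers $w_1,\dots,w_p$, subject to the following condition. Give $n$ weight $1$, and give $z_i$ and $v_i$ weight $w_i$. Then
\[
z_i=v_i+B_i(n,v),
\]
where $B_i$ is a real polynomial of weight at most $w_i$ which involves only $n$ and those $v_j$ with $w_j<w_i$. We write $\mP_w$ for the space of functions given by real polynomials of weight at most $w$ in $(n,v)$, or equivalently in $(n,z)$.
\end{definition}

Theorem \ref{polyThm} is the case $p=0$ of the next result.

\begin{theorem}\label{weylThm}
Fix a bracket system and $\ell\ge1$. Let $Q:\NN\to\ZZ$ be given by a polynomial in $(n,v)$ of weight at most $\ell$ in which $n^\ell$ has nonzero coefficient. Let $\e,\delta\in(0,1)$. For all large $N$, all $A\subset[1,N]$ with $|A|\ge N^\delta$, and all $|c_n|\le1$,
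\[
\int_0^1\sup_{P\in\mP_{\ell-1}}\Big|\sum_{n\in A}c_n\,e\big(xQ(n)+P(n)\big)\Big|\,dx<\e|A|.
\]
\end{theorem}
\begin{proof}
If $\ell=1$, then $Q$ takes each value a bounded number of times and Parseval's identity suffices. Let $\ell\ge2$ and suppose the inequality fails. Put $L=\log N$, and fix $\rho>0$ small in terms of $\delta$, $Q$ and the bracket system.

Let $\xi(n)$ list the nonconstant monomials in $(n,z)$ of weight at most $\ell-1$. One of them is $n$, so $n\mapsto(Q(n),\xi(n))$ is injective. Its coordinates are at most $N^{\ell+1}$ in absolute value. Apply Proposition \ref{linProp} to the image of $A$, with $N^{\ell+1}$ and $\rho^\ell$ in place of $N$ and $\delta$. We obtain $A'\subset A$ and integer-valued functions $Q=\phi_0,\phi_1,\dots,\phi_d$ on $A'$, with $d\le\delta L/10$. By discarding all but a constant proportion of $A'$, we may also assume that each $v_i$ differs from a constant by a function $\tilde v_i$ with $|\tilde v_i|\le\rho^{w_i}$ on $A'$. For small $\rho$ and large $N$ we still have
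\[
M:=|A'|\ge N^{\delta/2}.
\]

Give the $\phi_j$ real weights $\ell>\omega_0>\omega_1>\dots>\omega_d>\ell-1$. Let $\mF_w\subset\RR^{A'}$ be the span of the monomials in $(n,z,\phi)$ of weight at most $w$, and let $\mF_{<w}$ be the span of those of weight less than $w$. We have three kinds of congruences.
\begin{enumerate}
\item Modulo $\mF_{<\omega_j}$, the function $\phi_j$ equals a function $\tilde\phi_j\in\mF_{\omega_j}$ with $|\tilde\phi_j|\le\rho^\ell\le\rho^{\omega_j}$. This is the conclusion of Proposition \ref{linProp}.
\item Modulo $\mF_{<w_i}$, the function $z_i$ equals a fixed homogeneous polynomial of weight $w_i$ in $(n,\tilde v)$.
\item Modulo $\mF_{<\ell}$, the function $n^\ell$ equals a fixed homogeneous polynomial of weight $\ell$ in $(n,\tilde v)$, of degree less than $\ell$ in $n$. This holds because $Q=\phi_0\in\mF_{<\ell}$.
\end{enumerate}

Take a monomial in $(n,z,\phi)$ of weight $w$. Substitute (1) and (2) into its at most $w$ factors, and then apply (3) in at most $w$ rounds. Modulo $\mF_{<w}$, we obtain a homogeneous polynomial of weight $w$ in $(n,\tilde v,\tilde\phi)$, of degree less than $\ell$ in $n$. The absolute values of its coefficients sum to at most $C^w$, where $C$ depends only on $Q$ and the bracket system. Consequently
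\begin{equation}\label{dist}
\text{a monomial of weight $w$ is uniformly within $(N/\rho)^\ell(C\rho)^w$ of $\mF_{<w}$.}
\end{equation}

List the monomials in $(n,z,\phi)$ in order of weight, and keep each one that is linearly independent on $A'$ of those before it. The powers of $n$ span $\RR^{A'}$, so we keep exactly $M$ monomials. Their values on $A'$ form a nonsingular integer matrix. Subtracting an element of $\mF_{<w}$ from a column of weight $w$ does not change its determinant. Let $\bar w$ be the average weight of the monomials kept. By \eqref{dist} and Hadamard's inequality,
\[
1\le\Big(\sqrt M\,(N/\rho)^\ell(C\rho)^{\bar w}\Big)^M.
\]
For small $\rho$ and large $N$, this gives $\bar w\le(\ell+1)L/\log(1/(C\rho))\le\delta L/20$.

All variables have weight at least $1$. So at least $M/2$ of the monomials kept have total degree at most $\delta L/10$. They are monomials in $d+p+2$ variables, and therefore
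\[
M/2\le2^{\,\delta L/10+d+p+2}\le2^{p+2}N^{\delta/5}.
\]
For large $N$ this contradicts $M\ge N^{\delta/2}$.
\end{proof}

\section{Minimal rotations on nilmanifolds}\label{nilrotations}

Choose a rational basis $e_1,\dots,e_p$ of $\g$ and weights $w_i$ such that $\g_j$ is spanned by the $e_i$ with $w_i\ge j$. We may scale the basis so that $\log\G\subset\sum\ZZ e_i$ (see \cite[Chapter 5]{cg}). Let $\vv$ be the span of the basis vectors of weight one. Let $\Omega\subset\vv$ be a fundamental parallelepiped for the image of $\G$ in $\g/\g_2\cong\vv$. Every point of $X$ has the form $\exp(x)h\G$, with a unique $x\in\Omega$ and with $h$ in a fixed bounded subset of $G_2$. A measure lies in $P_1$ exactly when it makes $x$ uniform on $\Omega$.

The average of $f$ over the fibers of $X\to X_1$ integrates to $\int f\,dm$ against every measure in $P_1$. So, in proving upper bounds, we may assume that $f$ has mean zero on every fiber.

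When $G_2$ is abelian, write $\langle x,y\rangle=\exp(x)\exp(y)\G$ for $x\in\Omega$ and $y\in\g_2$. Each fiber is then the torus $\g_2/\log(\G\cap G_2)$. Let $\gamma\in\G$. Since $\gamma g\G=\gamma g\gamma^{-1}\G$ and $\g_2$ is an abelian ideal, the Baker--Campbell--Hausdorff formula gives
\begin{equation}\label{action}
\gamma\langle x,y\rangle=\Big\langle x,\ \frac{1-e^{-\ad x}}{\ad x}\,(\Ad\gamma-1)x+(\Ad\gamma)y\Big\rangle.
\end{equation}

\begin{proof}[Proof of Theorem \ref{mainThm}]
By Lemma \ref{diagLem}, it is enough to bound $R_{f,\e}$. Write $u^n=p_n\gamma_n$, with $\gamma_n\in\G$ and $p_n$ in a fixed compact set. Let $z_i(n)$ and $v_i(n)$ be the coordinates of $\log\gamma_n$ and $\log p_n^{-1}$. Applying the Baker--Campbell--Hausdorff formula to $\gamma_n=p_n^{-1}\exp(nU)$ shows that these form a bracket system with weights $w_i$.

Define $y_n$ by $\gamma_n\langle x,y\rangle=\langle x,y_n\rangle$, using \eqref{action}, so that $f(T^n\langle x,y\rangle)=f(p_n\langle x,y_n\rangle)$. The functions $f(p_n\,\cdot\,)$ form a precompact subset of $C(X)$, and they have mean zero on every fiber. Take a finite net in this set, and then take Fej\'er sums along the fibers. We find that each $f(p_n\,\cdot\,)$ is uniformly within $\e/2$ of one of finitely many finite sums
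\[
\sum_\chi\varphi_\chi(x)\,e(\chi(y)),\qquad|\varphi_\chi|\le\|f\|_\infty,
\]
over nontrivial characters $\chi$ of the fiber torus. Hence $E(\mu,f,\e)\cap[1,N]$ is covered by a bounded number of sets $A$ of the following kind. For a single $\chi$ from a fixed finite list, and suitable $|c_n|=1$,
\begin{equation}\label{large}
\int\Big|\sum_{n\in A}c_n\,e(\chi(y_n))\Big|\,d\mu\ge\e'|A|.
\end{equation}
The number of sets, the list and $\e'>0$ are all independent of $\mu$ and $N$.

Let $\ell\ge1$ be the largest index with $\chi|_{\g_{\ell+1}}\ne0$. Expand \eqref{action} in the coordinates $z(n)$. In a term containing $y$, or containing $x$ at least twice, a monomial of weight $w$ in $z$ multiplies an element of $\g_{w+2}$. Such a term is killed by $\chi$ when $w\ge\ell$. Therefore
\[
\chi(y_n)=\chi\big((\Ad\gamma_n-1)x\big)+P_{x,y}(n),\qquad P_{x,y}\in\mP_{\ell-1}.
\]
By nondegeneracy, some basis vector of weight one, say $e_1$, has $\chi(\ad_U^\ell e_1)\ne0$. The function $\chi((\Ad\gamma_n-1)e_1)$ is a rational polynomial in $z$ of weight at most $\ell$. So, for a suitable positive integer $q$, the function
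\[
Q(n)=q\,\chi\big((\Ad\gamma_n-1)e_1\big)
\]
is integer-valued. Express $Q$ as a polynomial in $(n,v)$. Setting $v=0$ shows that the coefficient of $n^\ell$ is $q\chi(\ad_U^\ell e_1)/\ell!\ne0$.

Write $x=x_1e_1+x'$, where $x'$ involves only the other basis vectors of $\vv$. Since $x$ is uniform on $\Omega$, the left side of \eqref{large} is at most a constant times
\[
\sup_{x'}\int_0^1\sup_{P\in\mP_{\ell-1}}\Big|\sum_{n\in A}c_n\,e\big(\chi((\Ad\gamma_n-1)x')\big)\,e\big(tQ(n)+P(n)\big)\Big|\,dt.
\]
Here we substituted $t=x_1/q$ and used periodicity in $t$. For any $\delta>0$ and all large $N$, Theorem \ref{weylThm} now forces $|A|<N^\delta$.
\end{proof}

\begin{lemma}\label{genericLem}
Let $G_2$ be abelian. If $\alpha$ is not a zero of any nonzero rational homogeneous polynomial of degree less than $s$, then $u$ is nondegenerate.
\end{lemma}
\begin{proof}
Let $\chi$ be a rational form on $\g_{\ell+1}/\g_{\ell+2}$. For rational $x$, the function $a\mapsto\chi(\ad_a^\ell x)$ is a rational homogeneous polynomial of degree $\ell$ on $\g/\g_2$. So it suffices to show that $\chi=0$ if $\chi(\ad_a^\ell x)=0$ for all $a,x$. This is clear for $\ell=1$.

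For $\ell\ge2$, note that the operators $\ad_a$ commute on $\g_2$. Differentiating in $a$ in the direction $b$ gives
\[
(\ell-1)\chi\big(\ad_a^{\ell-2}[b,[a,x]]\big)+\chi\big(\ad_a^{\ell-1}[b,x]\big)=0.
\]
Exchange $b$ and $x$, subtract, and use the Jacobi identity. The result is $(\ell+1)\chi(\ad_a^{\ell-1}[b,x])=0$. Polarizing in $a$ gives $\chi=0$.
\end{proof}

For Theorem \ref{dioThm} we use the linear case of \cite[Theorem 2.9]{gt}. For each nilmanifold $G'/\G'$ there is $C$ such that the following holds for all small $\delta>0$, all $N$ and all $w\in G'$. If a Lipschitz function $F$ of mean zero satisfies $|\frac1N\sum_{n\le N}F(w^n\G')|>\delta\|F\|_{\rm Lip}$, then there is a nonzero homomorphism $\kappa:G'\to\RR$, integral on $\G'$ and of size at most $\delta^{-C}$, with $\|\kappa(w)\|\le\delta^{-C}/N$.

\begin{proof}[Proof of Theorem \ref{dioThm}]
By approximation we may take $f$ to be Lipschitz, with mean zero on every fiber. Let
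\[
G'=\{(h,h')\in G\times G:hG_2=h'G_2\},\qquad\G'=G'\cap(\G\times\G).
\]
Take two independent $\mu$-random points $g\G$ and $g'\G$, with $g,g'$ bounded and with coordinates $x,x'\in\Omega$. Then
\[
f(u^ng\G)\overline{f(u^ng'\G)}=F(w^n\G'),\qquad w=(g^{-1}ug,\,g'^{-1}ug')\in G',
\]
where $F((h,h')\G')=f(gh\G)\overline{f(g'h'\G)}$. This function has bounded Lipschitz norm. It has mean zero, as one sees by integrating along $G_2\times\{1\}$.

On the Lie algebra of $G'$, a homomorphism $\kappa$ as above has the form $(a,a')\mapsto\kappa_1(a')+\kappa_2(a-a')$, for integral forms $\kappa_1$ on $\g/\g_2$ and $\kappa_2$ on $\g_2/\g_3$. Thus
\[
\kappa(w)=\kappa_1(U)+\kappa_2([U,x-x']).
\]
Let $\delta=N^{-c}$ with $c$ small, and let $\kappa\ne0$ have size at most $\delta^{-C}$. If $\kappa_2=0$, the Diophantine condition rules out $\|\kappa(w)\|\le\delta^{-C}/N$. If $\kappa_2\ne0$, then for some $e_j\in\vv$ the form $\kappa_2([\,\cdot\,,e_j])$ is nonzero and rational, with bounded denominator and height $O(\delta^{-C})$. So $|\kappa_2([U,e_j])|\ge\delta^{O(1)}$. Since $x$ is uniform and independent of $x'$, the event $\|\kappa(w)\|\le\delta^{-C}/N$ has probability at most $\delta^{-O(1)}/N$.

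There are $\delta^{-O(1)}$ choices of $\kappa$. Hence, for small enough $c$,
\[
\frac1N\sum_{n\le N}\Big|\int f\circ T^n\,d\mu\Big|^2=\EE\,\frac1N\sum_{n\le N}F(w^n\G')\ll\delta+\frac{\delta^{-O(1)}}N\ll N^{-c},
\]
uniformly in $\mu\in P_1$. Chebyshev's inequality finishes the proof.
\end{proof}

To destroy every rate we choose a degenerate rotation that is very well approximated by degenerate rational ones.

\begin{proof}[Proof of Theorem \ref{norateThm}]
Let $\g$ be the free $3$-step nilpotent Lie algebra on $\vv=\RR^4$, with its standard rational structure, and let $\G$ be a corresponding lattice. Let $B(a,b;x)$ be the trilinear form on $\vv$, symmetric in $a$ and $b$, with
\[
B(a,a;x)=\det\begin{pmatrix}a_0&a_1&a_2\\a_1&a_2&a_3\\x_0&x_1&x_2\end{pmatrix}.
\]
The expression $B(a,b;x)-B(a,x;b)$ is skew in $b,x$ and has zero cyclic sum. So it equals $\chi([a,[b,x]])$ for a rational form $\chi$ on $\g_3$. Polarizing $B(a,a;a)=0$ gives $\chi([a,[a,x]])=\frac32B(a,a;x)$. Thus $\chi\ne0$, but
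\begin{equation}\label{degenerate}
\chi([a,[a,\,\cdot\,]])=0\quad\text{for}\quad a=a(\sigma,\theta):=\sigma(1,\theta,\theta^2,\theta^3).
\end{equation}
These vectors span $\vv$. Hence $\chi([a,\g_2])\ne0$ for an open dense set of parameters $(\sigma,\theta)$. We take $u=\exp a(\sigma,\theta)$, which is minimal when $\sigma$ and $\theta$ are algebraically independent.

Extend $\chi$ rationally to $\g_2$, and scale it to be a character of the fiber torus. Let $f(\langle x,y\rangle)=\varphi(x)e(\chi(y))$, where $\varphi\ge0$ is continuous, has mean one, and is compactly supported in the interior of $\Omega$. Then $f\in C(X)$ and $\int f\,dm=0$. For a bounded Borel function $y:\Omega\to\g_2$, let $\mu_y\in P_1$ be the law of $\langle x,y(x)\rangle$ with $x$ uniform.

Suppose $\sigma,\theta$ are rational and $\chi([a,\g_2])\ne0$. Then $u^q\in\G$ for arbitrarily large $q$. By \eqref{action} and \eqref{degenerate}, for every integer $j$,
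\[
f(T^{qj}\langle x,y\rangle)=f(\langle x,y\rangle)\,e\Big(jq\,\chi\big([a,y]+[a,x]-\tfrac12[x,[a,x]]\big)\Big).
\]
So any Borel function $y(x)$ can be changed by $O_a(1/q)$ to make the last factor equal to $1$ for all $x$ and $j$. After this change,
\begin{equation}\label{periodic}
\int f\circ T^{qj}\,d\mu_y=\int f\,d\mu_y\qquad(j\in\ZZ).
\end{equation}

We now construct nested closed parameter boxes $I_k$ and nested closed balls $\mathcal B_k$ of functions $y$ in the supremum norm, with radii tending to zero. Start with any $I_0$, and with a ball $\mathcal B_0$ about $0$ on which $\re\int f\,d\mu_y\ge\frac34$. Enumerate the nonzero rational polynomials in $(\sigma,\theta)$.

At stage $k$, choose a rational point in the interior of $I_{k-1}$ at which $\chi([a,\g_2])\ne0$ and the $k$th polynomial does not vanish. Take $q_k$ so large that \eqref{periodic} holds, with $q=q_k$, for some $y$ in the interior of $\mathcal B_{k-1}$. Choose a multiple $N_k\ge k$ of $q_k$ with $\omega(N_k)\le1/q_k$. By continuity we can choose $I_k$, avoiding the zeros of the $k$th polynomial, and $\mathcal B_k$ such that
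\[
\re\int f\circ T^n\,d\mu_y>\tfrac12\qquad\text{for }(\sigma,\theta)\in I_k,\ y\in\mathcal B_k,\ n\in q_k\ZZ\cap[1,N_k].
\]
A point of $\bigcap I_k$ gives a minimal rotation, and the point of $\bigcap\mathcal B_k$ gives $\mu$. There are at least $N_k/q_k\ge\omega(N_k)N_k$ exceptional times in $[1,N_k]$.
\end{proof}

\begin{question}\label{generalQ}
Does $R_{f,\e}(N)\le N^{o(1)}$ hold for almost every rotation on every nilmanifold?
\end{question}

\section{Skew products}\label{skewproducts}

\begin{proof}[Proof of Theorem \ref{skewThm}]
For the upper bound, approximation by trigonometric polynomials reduces us to $f(x)=e(\kappa\cdot x)$ with $\kappa\in\ZZ^d\setminus\{0\}$. Let $\kappa_{\ell+1}$ be the last nonzero coordinate of $\kappa$. If $\ell=0$, then $\int f\circ T^n\,d\mu=0$ for all $n$. Otherwise we use the fact that $(S^n)_{i,j}$ is a polynomial in $n$ of degree exactly $i-j$ for $i\ge j$. It gives
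\[
\kappa\cdot T^nx=x_1Q(n)+P_x(n)+\kappa\cdot T^n0,
\]
where $Q$ is integer-valued of degree $\ell$ and $\deg P_x<\ell$. Let $A=E(\mu,f,\e)\cap[1,N]$. For suitable $|c_n|=1$,
\[
\e|A|\le\int\Big|\sum_{n\in A}c_n\,e\big(x_1Q(n)+P_x(n)\big)\Big|\,d\mu(x).
\]
Since $x_1$ is uniform, Theorem \ref{weylThm} with $p=0$ gives $|A|\le N^{o(1)}$, uniformly in $\mu$. Lemma \ref{diagLem} supplies the set $J$.

For the lower bound we build a large set on which squaring is a linear function of the digits. The polynomials
\[
g_1=t+1,\qquad g_2=t^2+t,\qquad g_3=-t,\qquad g_4=t^2+t+1
\]
satisfy $g_1+g_2+g_3=g_4$ and $g_1^2+g_2^2+g_3^2=g_4^2$. The first three form a $\ZZ$-basis of the integer polynomials of degree less than $3$. So there is a $\ZZ$-linear map on those polynomials that sends each of the four $g_i$ to its square. Taking the $k$th tensor power, we get a $\ZZ$-linear map, from integer polynomials of degree less than $3^k$ to $\ZZ[t]$, that squares each of the $4^k$ distinct products
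\[
g_{i_0}(t)\,g_{i_1}(t^3)\cdots g_{i_{k-1}}(t^{3^{k-1}}).
\]
These products have coefficients in $\{0,\pm1\}$. Evaluate them at $t=B:=100\cdot3^k$. We obtain a set $A$ of $4^k$ integers, all less than $B^{3^k}$ in absolute value, and integers $r_j$ such that every $n\in A$ satisfies
\[
n=\sum_{j<3^k}a_jB^j,\qquad n^2=\sum_{j<3^k}a_jr_j,\qquad\text{for some }a_j\in\{0,\pm1\}.
\]

Given $x\in\RR$, choose the base $B$ digits of a number $y(x)$ so that $\|B^jy(x)+r_jx\|\le1/B$ for all $j<3^k$. Then $\|n^2x+ny(x)\|\le1/100$ for every $n\in A$. Let $\mu$ be the law of $(x_1,\ y(x_1/2)+x_1/2,\ 0)$, with $x_1$ uniform on $[0,1)$. The third coordinate of the image of this point under $T^n$ is
\[
\tfrac12n^2x_1+ny(x_1/2)+\tbinom n3\alpha.
\]
Hence $A\subset E(\mu,f,\frac12)$. So $R_{f,1/2}(N)\ge4^k$ once $N>2B^{3^k}$, and $\log(2B^{3^k})=O(k3^k)$. Since $\log4/\log3>5/4$, the bound follows.
\end{proof}

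\begin{question}\label{orderQ}
For $T(x_1,x_2,x_3)=(x_1+\alpha,x_2+x_1,x_3+x_2)$, is $R_{f,\e}(N)$ bounded by a power of $\log N$?
\end{question}

\end{document}
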